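\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\let\phi=\varphi
\let\eps=\varepsilon
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Wone}{\mathrm{W}[1]}
\newcommand{\ECQ}[1]{\#\mathrm{ECQ}(#1)}
\newcommand{\Ans}{\mathsf{Ans}}
\newcommand{\Clique}{\textnormal{\textsc{Clique}}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\Adj}{\mathsf{Adj}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\fl}{\mathrm{fl}}
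\newcommand{\sh}{\mathrm{sh}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\problem}[4]{\begin{description}\setlength{\itemsep}{0pt}\setlength{\parskip}{0pt}
\item[Name:] #1 \item[Input:] #2 \item[Parameter:] #3 \item[Output:] #4\end{description}}

\title{Approximately Counting Answers to Conjunctive Queries\\ with Disequalities and Negations is Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Focke, Goldberg, Roth and \v{Z}ivn\'y classified the complexity of approximately counting answers to bounded-arity conjunctive queries with disequalities and negations, for classes of queries that are specified by their hypergraphs. We consider arbitrary classes of such queries and show that they admit no comparable classification.
\begin{itemize}
\item Every problem in $\Wone$ is equivalent, under parameterised Turing reductions, to approximately counting answers to the queries of some polynomial-time decidable class over a fixed signature. The same holds for every problem in $\mathrm{NP}$ under polynomial-time Turing reductions.
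\item Unless $\Wone$ has randomised fixed-parameter algorithms, there is such a class for which approximate counting neither has a fixed-parameter tractable approximation scheme (FPTRAS) nor is $\Wone$-hard. Under the same assumption, no computable width measure characterises the classes that have an FPTRAS.
\end{itemize}
The second item holds even for quantifier-free queries, for which exact counting does obey a dichotomy. The main tool is an extremal lemma that turns a rough comparison of two counts into the exact guarantee that a successor relation has no gaps.
\end{abstract}

\section{Introduction}

A conjunctive query asks for the tuples of a database that extend to a match of a given pattern. If the pattern may contain disequalities and negated atoms, then the query is called an \emph{extended conjunctive query} (ECQ). For example, if the relation $F$ lists direct flights, then the answers to
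\[
\phi(x,y)=\exists z\; F(x,z)\wedge F(z,y)\wedge\neg F(x,y)\wedge x\neq y
\]
are the pairs of cities for which the shortest journey has exactly one change. Counting answers exactly is intractable even for very simple queries~\cite{DRW}, so it is natural to ask for an approximation.

Focke, Goldberg, Roth and \v{Z}ivn\'y~\cite{FGRZ} settled this problem for every class that consists of \emph{all} ECQs whose hypergraphs lie in a given recursively enumerable family of bounded arity. The tractable cases are those of bounded treewidth. Such a class always contains queries in which no relation symbol is repeated, so the classification does not describe the effect of using a relation more than once. For deciding conjunctive queries, and for counting their answers exactly, that effect is understood: there are classifications for \emph{arbitrary} recursively enumerable classes of bounded arity, and each class is either fixed-parameter tractable or $\Wone$-hard~\cite{Grohe,DJ,CM15}. For approximate counting, only partial results of this kind are available~\cite{BZ}.

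We show that for ECQs no such theorem exists. Every problem in $\Wone$ is, up to equivalence, the approximate counting problem of some class of ECQs. Section~\ref{sec:background} fixes the definitions and Section~\ref{sec:results} states the results.

\subsection{Technical Background}\label{sec:background}

A \emph{database} $\calD$ is a finite relational structure, given by listing its universe and its tuples. An ECQ $\phi$ is a conjunction of atoms $R(\bar x)$, negated atoms $\neg R(\bar x)$, equalities and disequalities, in which some variables may be existentially quantified. Equalities can be removed by identifying variables. A \emph{solution} is a satisfying assignment of all variables, and an \emph{answer} is the restriction of a solution to the free variables. The set of answers is $\Ans(\phi,\calD)$, and $\|\cdot\|$ denotes encoding length. The following problem is defined in~\cite{FGRZ} for each class $\Phi$ of ECQs.

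\problem{$\ECQ{\Phi}$}{A query $\phi\in\Phi$ and a database $\calD$ that interprets its relation symbols.}{$\|\phi\|$.}{$|\Ans(\phi,\calD)|$.}

\paragraph{Approximation Schemes and Reductions}
In the problem of \emph{approximating} $\ECQ{\Phi}$, the input also contains an integer $1/\eps$ in unary, and any number within a factor $1\pm\eps$ of $|\Ans(\phi,\calD)|$ is a correct output. An \emph{fpt algorithm} runs in time $f(k)\cdot|I|^{O(1)}$ on an instance $I$ with parameter $k$, where $f$ is computable. Randomised algorithms must be correct with probability at least $2/3$, which can be amplified by repetition. An \emph{FPTRAS} is a randomised fpt algorithm for approximating $\ECQ{\Phi}$, and an \emph{FPRAS} is a randomised polynomial-time algorithm for it.

All reductions are Turing reductions. They have to work whenever the outputs of the oracle are correct. An \emph{fpt reduction} is an fpt oracle algorithm whose oracle queries have parameter at most $f(k)$. Our conditional results use the following standard hypothesis.
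\begin{quote}
(H)\quad Some problem in $\Wone$ has no randomised fpt algorithm.
\end{quote}
The definition of an FPTRAS in~\cite{FGRZ} does not require $f$ to be computable. We return to this point in Section~\ref{sec:extensions}.

\subsection{Our Results}\label{sec:results}

\paragraph{Universality}
Approximating $\ECQ{\Phi}$ for queries of bounded arity is never harder than $\Wone$ under randomised fpt reductions~\cite[Lemma~22]{FGRZ}. Our main theorem, which is unconditional, says that every level of difficulty inside $\Wone$ occurs.

\begin{thm}\label{thm:universal}
For every parameterised problem $L\in\Wone$ there is a polynomial-time decidable class $\Phi$ of ECQs over a fixed finite signature such that $L$ and approximating $\ECQ{\Phi}$ are equivalent under deterministic fpt reductions. For every $L\in\mathrm{NP}$ there is such a class for which the equivalence holds under deterministic polynomial-time reductions.
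\end{thm}

For instance, there is a class $\Phi$ such that $\ECQ{\Phi}$ has an FPRAS if and only if graph isomorphism is in $\mathrm{BPP}$. The difficulty comes entirely from counting: for all classes that we construct, the existence of an answer can be decided in polynomial time (Observation~\ref{obs:decision}).

\paragraph{No Dichotomy and No Width Measure}
The next two theorems hold even without quantifiers.

\begin{thm}\label{thm:nodichotomy}
Assume \textup{(H)}. There is a polynomial-time decidable class $\Psi$ of quantifier-free ECQs over a fixed finite signature such that $\ECQ{\Psi}$ has no FPTRAS, and approximating $\ECQ{\Psi}$ is not $\Wone$-hard under randomised fpt reductions.
\end{thm}

Exact counting behaves differently. By inclusion--exclusion, the number of answers to a quantifier-free ECQ is a linear combination of homomorphism counts, and such a combination is as hard as its hardest term~\cite{CM16,CDM,DRW}. Hence exact counting is either fixed-parameter tractable or $\#\Wone$-hard for classes of the kind in Theorem~\ref{thm:nodichotomy}.

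Even without a dichotomy, one might hope to describe the tractable classes by a new width measure. This is impossible too.

\begin{thm}\label{thm:nowidth}
Assume \textup{(H)}. There is no computable function $w$ from ECQs to $\mathbb{N}$ such that, for every polynomial-time decidable class $\Psi$ of quantifier-free ECQs over a fixed finite signature, $\ECQ{\Psi}$ has an FPTRAS if and only if $w$ is bounded on $\Psi$.
\end{thm}

\paragraph{Restricted Clique Problems}
All three theorems come from one result: any efficiently decidable restriction on the \emph{input graph} of the clique problem can be simulated by a restriction on the \emph{query}.

\begin{defn}[coloured graph]
A \emph{coloured graph} is a graph $G$ with vertex set $[n]=\{1,\dots,n\}$, together with a proper colouring $\chi$ that maps $[n]$ onto $[k]$ for some $k\geq3$.
\end{defn}

Let $\calG$ be a set of coloured graphs.

\problem{$\Clique(\calG)$}{A coloured graph $G$ with $k$ colours.}{$k$.}{Is it true that $G\in\calG$ and that $G$ has a $k$-clique?}

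If $\calG$ contains all coloured graphs then we write $\Clique$. This problem is complete for $\mathrm{NP}$ and for $\Wone$ under the respective many-one reductions (see~\cite{Book}).

\begin{thm}\label{thm:transfer}
Let $\calG$ be a polynomial-time decidable set of coloured graphs. There are classes $\Phi=\{\phi_k\mid k\geq3\}$ and $\Psi=\{\psi_k\mid k\geq3\}$ of ECQs, each polynomial-time decidable and over a fixed finite signature, with the following properties.
\begin{enumerate}
\item[(a)] $\Clique(\calG)$ and approximating $\ECQ{\Phi}$ are equivalent under deterministic fpt reductions that run in polynomial time.
\item[(b)] The queries $\psi_k$ are quantifier-free. If $\calG$ is closed under deleting edges, then $\Clique(\calG)$ and approximating $\ECQ{\Psi}$ are equivalent under randomised fpt reductions.
\end{enumerate}
The queries $\phi_k$ and $\psi_k$ can be computed from $k$ and a polynomially clocked machine that decides $\calG$.
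\end{thm}

\paragraph{Technical Challenges}
We would like the database to contain a graph $G$, together with a computation table proving that $G\in\calG$. However, only the query is restricted, so every other database must be easy. A local error in the table has a witness of constant size, and a query can react to it. A \emph{missing} part of the table has no such witness. Ruling it out requires a statement such as ``every row has a next row'', which an existential formula cannot make.

Approximate counting offers a weak substitute. Answers of one kind can be ignored if they are greatly outnumbered by answers of another kind. In this way we can insist that a relation is dense, but only up to a factor $N^{\delta}$ for a constant $\delta>0$, where $N$ is the size of the universe. An adversary may therefore still delete all but an $N^{-\delta}$ fraction of the database. The main challenge is to find an encoding in which this never removes a single row.

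\subsection{Related Work}

The closest works are~\cite{FGRZ} and the paper of Bulatov and \v{Z}ivn\'y~\cite{BZ}. The latter considers approximately counting homomorphisms from an arbitrary class of structures, and proves a treewidth dichotomy for ``fan classes'', which include all minor-closed classes. Arenas, Croquevielle, Jayaram and Riveros~\cite{ACJR} give an FPRAS for conjunctive queries of bounded hypertreewidth. Classifications for arbitrary classes of bounded arity are due to Grohe~\cite{Grohe} for decision, and to Dalmau and Jonsson~\cite{DJ}, Chen and Mengel~\cite{CM15,CM16}, and Dell, Roth and Wellnitz~\cite{DRW} for exact counting.

Bodirsky and Grohe~\cite{BG} and Chen, Thurley and Weyer~\cite{CTW} showed that restricting the pattern can give problems that are intermediate in the \emph{classical} sense. Their method is to leave large gaps between the sizes of the permitted patterns. An fpt reduction can jump over such gaps, so this method does not produce intermediate parameterised problems. Downey and Fellows~\cite{DF} proved a parameterised version of Ladner's theorem~\cite{Ladner} for general problems. Lemma~\ref{lem:ladner} below is a variant of their result.

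\subsection{Methods and Proof Techniques}

We represent the row and column numbers of the computation table by \emph{pairs} of elements. In the intended database, the number represented by a pair is a direction in a plane over a finite field. By the pigeonhole principle, every large subset of the plane determines all directions; this observation is familiar from sum-product estimates~\cite{GK}. We cannot assume that the database contains a field. Instead, Lemma~\ref{lem:cycle} proves the consequence that we need for an \emph{arbitrary} dense partial table with few distinct entries. Its proof uses dependent random choice~\cite{FS}.

The query has three parts. The first rewards dense tables by giving them many answers, as is usual in approximation-preserving reductions~\cite{DGGJ,BZ}. The second searches for a clique. The third lets the search be replaced by an easy one whenever the database contains a local error or is not dense. It uses extra variables to simulate a disjunction, in the spirit of~\cite{GP}. For quantifier-free queries we also use a sampling argument and the framework of Dell, Lapinskas and Meeks~\cite{DLM}.

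\section{Technical Preliminaries}

From here until the end of Section~\ref{sec:equivalence}, we fix a polynomial-time decidable set $\calG$ of coloured graphs. Constants and degrees of polynomials may depend on $\calG$, but never on $k$.

\subsection{Counting Cliques with a Decision Oracle}

\begin{thm}[\cite{DLM}; see {\cite[Theorem~17]{FGRZ}}]\label{thm:dlm}
Let $H$ be a $k$-uniform hypergraph on $n$ given vertices. Suppose that an oracle reports, for any disjoint vertex sets $V_1,\dots,V_k$, whether some hyperedge has exactly one vertex in each $V_i$. A randomised algorithm approximates $|E(H)|$ within a factor $1\pm\eps$, with probability at least $1-\delta$, using $t=O(\log(1/\delta)\,\eps^{-2}k^{6k}(\log n)^{4k+7})$ oracle calls and time $O(nt)$.
\end{thm}

Since $(\log n)^{4k+7}\leq f(k)\cdot n$ for a computable $f$, this is an fpt running time.

\subsection{From Coloured Graphs to Universal Sentences}

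\begin{defn}[$\calB(G,m)$, $k$-pattern]
Let $G$ be a coloured graph with $n$ vertices and $k'$ colours, and let $m\geq n$. The structure $\calB(G,m)$ has universe $[m]$. It has the \emph{natural} relations $\Min=\{1\}$, $\Max=\{m\}$ and $\Succ=\{(i,i+1)\mid i<m\}$, and the relations
\begin{align*}
\Col&=\{(v,\chi(v))\mid v\in[n]\},\\
\Adj&=\{(v,w)\mid \{v,w\}\in E(G),\ \chi(v)<\chi(w)\},\\
\Cyc&=\{(v,w)\in[n]^2\mid \chi(w)\equiv\chi(v)+1 \pmod{k'}\}.
\end{align*}
A \emph{$k$-pattern} is a tuple $(v_1,\dots,v_k)$ with $\Adj(v_i,v_j)$ for all $i<j$ and $\Cyc(v_i,v_{i+1})$ for all $i\in[k]$, where $v_{k+1}=v_1$.
\end{defn}

\begin{obs}\label{obs:pattern}
Let $k\geq3$. If $G$ has $k$ colours, then the $k$-patterns of $\calB(G,m)$ are the $k$-cliques of $G$, listed in order of colour. Otherwise there are no $k$-patterns.
\end{obs}
\begin{proof}
The colours increase along a pattern. By the $\Cyc$ conditions they increase in steps of one, starting at the first colour and ending at the last.
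\end{proof}

Fagin's theorem~\cite{Fagin} states that every isomorphism-closed class of finite structures in $\mathrm{NP}$ is defined by an existential second-order sentence. The sentence can be computed from a clocked machine for the class. We need a known normal form (see~\cite{EGG}), whose short derivation we include.

\begin{lem}\label{lem:fagin}
There are a finite signature $\sigma$ and a universal first-order $\sigma$-sentence $\theta$ with the following property. Let $\calB$ be a $\{\Col,\Adj,\Cyc,\Succ,\Min,\Max\}$-structure on $[m]$ in which $\Succ$, $\Min$ and $\Max$ are natural. Then $\calB$ has a $\sigma$-expansion satisfying $\theta$ if and only if $\calB=\calB(G,m)$ for some $G\in\calG$.
\end{lem}
\begin{proof}
Apply Fagin's theorem to the isomorphic copies of the structures $\calB(G,m)$ with $G\in\calG$. This gives a first-order sentence with the required property, except that it need not be universal. Write it using only existential quantifiers and Boolean connectives. Take a subformula $\exists y\,\alpha(\bar x,y)$ with $\alpha$ quantifier-free, adding a dummy variable if $\bar x$ is empty. Introduce new symbols $R$ and $R'$ and the axioms
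\begin{gather*}
\Min(y)\to\bigl(R(\bar x,y)\leftrightarrow\alpha(\bar x,y)\bigr),\qquad
\Max(y)\to\bigl(R'(\bar x)\leftrightarrow R(\bar x,y)\bigr),\\
\Succ(y,y')\to\bigl(R(\bar x,y')\leftrightarrow(R(\bar x,y)\vee\alpha(\bar x,y'))\bigr).
\end{gather*}
When the three relations are natural, these axioms determine $R$ and $R'$, and make $R'(\bar x)$ equivalent to the subformula. Replace the subformula by $R'(\bar x)$, and repeat until no quantifier is left. Let $\theta$ be the universal closure of the conjunction of the resulting formula and all the axioms.
\end{proof}

\section{Using Density to Find a Cycle}

This section proves the extremal lemma. Let $n_0=2^{900}$. We make no attempt to optimise constants.

\begin{lem}\label{lem:cycle}
Let $X$ and $V$ be sets with $|X|=n\geq n_0$ and $|V|\leq n^{2/5}$. Let $\Gamma\subseteq X^2$ be a symmetric relation with $|\Gamma|\geq n^{2-1/300}$, and let $g\colon\Gamma\to V$ be any function. Form a digraph on the ordered pairs of distinct elements of $X$, with an arc from $(a,a')$ to $(x,x')$ whenever
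\[
g(a,x)=g(a,x')\quad\text{and}\quad g(a',x)=g(a',x'),
\]
all four values being defined. Then this digraph has a directed cycle (possibly a loop).
\end{lem}
\begin{proof}
Let $d=\frac12n^{1-1/300}$. Repeatedly delete an element that has fewer than $d$ remaining $\Gamma$-neighbours. Each deletion removes fewer than $2d$ members of $\Gamma$, and $|\Gamma|\geq2dn$, so a non-empty set $X'$ survives. For $a\in X'$, let $\Gamma(a)$ be the set of neighbours of $a$ in $X'$, so that $|\Gamma(a)|\geq d$.

Call $Y\subseteq X'$ \emph{large} if $|Y|\geq n^{0.9}$. The set $X'$ is large, since $d\geq n^{0.9}$. Call a set $W$ of vertices of the digraph \emph{unavoidable} if it intersects $Y^2$ for every large $Y$. The set of all vertices is unavoidable, and no unavoidable set is empty. We will show that the set of out-neighbours of an unavoidable set is unavoidable. It follows that there are arbitrarily long walks, and hence a cycle.

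Let $W$ be unavoidable and let $Y$ be large. Choose $x_1,\dots,x_{22}\in Y$ independently and uniformly, and set $C=\bigcap_i\Gamma(x_i)$. By symmetry of $\Gamma$, we have $\sum_{a\in X'}|\Gamma(a)\cap Y|\geq d|Y|$. Convexity gives
\[
\EE|C|=\sum_{a\in X'}\left(\frac{|\Gamma(a)\cap Y|}{|Y|}\right)^{22}\geq\frac{d^{22}}{n^{21}}=2^{-22}n^{0.9+2/75}\geq2n^{0.9}.
\]
Since $|C|\leq n$, the set $C$ is large with probability at least $n^{-0.1}$. When it is large, $C^2$ contains a member of $W$. As $|W|\leq n^2$, some $(a,a')\in W$ satisfies
\[
n^{-2.1}\leq\Pr(a,a'\in C)=\left(\frac{|\Gamma(a)\cap\Gamma(a')\cap Y|}{|Y|}\right)^{22}.
\]
Thus $|\Gamma(a)\cap\Gamma(a')\cap Y|\geq n^{0.9-2.1/22}>n^{0.8}\geq|V|^2$. So the map $x\mapsto(g(a,x),g(a',x))$ takes the same value at two distinct elements $x,x'$ of this set. The pair $(x,x')\in Y^2$ is an out-neighbour of $(a,a')$, as required.
\end{proof}

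\section{Constructing the Queries}

We construct $\phi_k$ and $\psi_k$ together. They differ only in condition (V7) below and in the choice of free variables. Throughout, $N$ is the size of the universe of the database, and $\by,\bz$ denote pairs of elements or of variables.

\subsection{Keys}

For each $j$-ary symbol of $\sigma$, the signature of the queries has a $2j$-ary symbol with the same name, which we read as a $j$-ary relation on pairs. It also has binary symbols $X,V,P$, a ternary symbol $T$, a $4$-ary symbol $\preceq$ (read as a binary relation on pairs), a $5$-ary symbol $E$, and a symbol $S$ that is introduced in Section~\ref{sec:parts}. For elements $b$ and $h$ of a database, let
\begin{gather*}
X_b=\{x\mid X(b,x)\},\qquad V_b=\{v\mid V(b,v)\},\\
P_b=\{\bz\in X_b^2\mid P(\bz)\},\qquad E_h(\bz)=\{\by\mid E(h,\bz,\by)\}.
\end{gather*}
For $a,a',x,x'\in X_b$, write $(a,a')\to_b(x,x')$ if $x\neq x'$ and there are $v,v'\in V_b$ such that $T(a,x,v)$, $T(a,x',v)$, $T(a',x,v')$ and $T(a',x',v')$ hold.

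A key selects the part of the database that the query uses. Its entry $b$ selects a table, $c$ selects the sets with which the table is compared, $u$ selects a trivial table, and $h_0,\dots,h_3$ select the relations in which we look for a clique.

\begin{defn}[key, flat, valid, bad]\label{def:key}
A \emph{key} is a tuple $\bp=(b,c,u,h_0,h_1,h_2,h_3)$ of elements. It is \emph{flat} if $h_0=h_1=h_2=h_3$. It is \emph{valid} if the following conditions hold, where $Z=\{\bz\mid(u,u)\in E_{h_0}(\bz)\}$.
\begin{enumerate}
\item[(V1)] $c=u$, $X_u=V_u=\{u\}$, and $T(u,u,u)$ holds.
\item[(V2)] For all $a,x\in X_b$ there is at most one $v\in V_b$ with $T(a,x,v)$.
\item[(V3)] On $P_b$, the relation $\preceq$ is a total preorder, and the relations of $\sigma$ are invariant under the associated equivalence. The quotient $\sigma$-structure $\calQ_b$ satisfies $\theta$.
\item[(V4)] In the linearly ordered structure $\calQ_b$, the relation $\Min$ contains at most the least element, $\Max$ contains at most the greatest element, and $\Succ(i,j)$ implies that $j$ immediately follows $i$.
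\item[(V5)] If $\bz\to_b\bz'$ then $\bz'\in P_b$. If in addition $\bz\in P_b$, then $\Succ(\bz,\bz')$ or $\Max(\bz)\wedge\Min(\bz')$ holds.
\item[(V6)] $Z\subseteq P_b$. For $\bz\notin Z$ the four sets $E_{h_j}(\bz)$ are empty, and for $\bz\in Z$,
\begin{align*}
E_{h_0}(\bz)&=\{(u,u)\},& E_{h_1}(\bz)&=\{\by\in Z\setminus\{\bz\}\mid\Adj(\bz,\by)\},\\
E_{h_3}(\bz)&=\{\bz\},& E_{h_2}(\bz)&=\{\by\in Z\mid\Cyc(\bz,\by)\}.
\end{align*}
\item[(V7)] In the construction of $\phi_k$: $Z=P_b$. In the construction of $\psi_k$: $Z$ contains at most one pair from each equivalence class.
\end{enumerate}
A key is \emph{bad} if it is neither flat nor valid.
\end{defn}

Each condition is a universal first-order statement about the key. In particular, the existential relation $\to_b$ occurs only as a premise, and $\theta$ is applied to $\calQ_b$ by letting its variables range over $P_b$ and replacing equality by equivalence. Hence there are satisfiable conjunctions of literals $\nu_1,\dots,\nu_r$, independent of $k$ and not involving $S$, such that in every database
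\begin{equation}\label{eq:bad}
\bp\text{ is bad}\iff\bigvee_{i=1}^r\exists\bar y_i\;\nu_i(\bp,\bar y_i).
\end{equation}

Condition (V4) allows $\Succ$ to have gaps. We now exclude them by density. Let $e(b)$ be the number of tuples $(a,x,v,v')$ satisfying
\begin{equation}\label{eq:table}
X(b,a)\wedge X(b,x)\wedge V(b,v)\wedge V(b,v')\wedge T(a,x,v)\wedge T(x,a,v').
\end{equation}
Call a valid key \emph{dense} if $n=|X_b|$ satisfies $n\geq n_0$, $|V_b|\leq n^{2/5}$ and $e(b)\geq n^{2-1/300}$.

\begin{lem}\label{lem:decode}
Let $\bp$ be a dense valid key, and number the elements of $\calQ_b$ as $1,\dots,m$ in increasing order. Then $\calQ_b$ is an expansion of $\calB(G,m)$ for some $G\in\calG$, which can be computed in polynomial time.
\end{lem}
\begin{proof}
Let $\Gamma$ be the set of pairs $(a,x)$ that extend to a tuple satisfying~\eqref{eq:table}. It is symmetric. By (V2), it has size $e(b)$, and $T$ defines a function $\Gamma\to V_b$. Lemma~\ref{lem:cycle} therefore gives a cycle of $\to_b$. By (V5), all pairs on the cycle lie in $P_b$.

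Follow the cycle in $\calQ_b$. By (V4) and (V5), each step either goes from some $i$ to $i+1$ and satisfies $\Succ(i,i+1)$, or goes from $m$ to $1$ and satisfies $\Max(m)\wedge\Min(1)$. A closed walk needs a step of the second kind, and must then return from $1$ to $m$ by steps of the first kind. Together with (V4), this shows that $\Succ$, $\Min$ and $\Max$ are natural. Now (V3) and Lemma~\ref{lem:fagin} give $G$, which is read off from $\Col$ and $\Adj$.
\end{proof}

Density will be measured by comparing the two quantities
\[
A(b)=e(b)^{2400}\qquad\text{and}\qquad B(b)=|X_b|^{4793}\,|V_b|^{20}.
\]

\begin{obs}\label{obs:sparse}
For a valid key, $A(u)=B(u)=B(c)=1$. If the key is not dense and $n=|X_b|\geq n_0$, then $A(b)\leq B(b)/n$.
\end{obs}
\begin{proof}
The first claim follows from (V1). For the second, we may assume that $e(b)\geq1$, so $|V_b|\geq1$. By (V2), $e(b)\leq n^2$. If $|V_b|>n^{2/5}$, then $A(b)\leq n^{4800}$ and $B(b)\geq n^{4801}$. Otherwise $e(b)<n^{2-1/300}$, so $A(b)\leq n^{4792}$ and $B(b)\geq n^{4793}$.
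\end{proof}

\subsection{The Three Parts of the Query}\label{sec:parts}

Let $\pi=(b,c,u,h_0,h_1,h_2,h_3)$ now be a tuple of distinct variables. The query is the conjunction of three parts, which share no variables apart from $\pi$.

\paragraph{The selector}
On $7$-tuples of variables or of elements, define the operations
\begin{align*}
\fl_j(b,c,u,h_0,h_1,h_2,h_3)&=(b,c,u,h_j,h_j,h_j,h_j)\qquad(0\leq j\leq3),\\
\sh(b,c,u,h_0,h_1,h_2,h_3)&=(u,b,u,h_0,h_1,h_2,h_3).
\end{align*}
Let $O$ consist of $\pi$ and the tuples $\sh^\ell(\fl_j(\pi))$ with $0\leq\ell\leq2$ and $0\leq j\leq3$. The operation $\sh$ commutes with each $\fl_j$, and we have $\fl_i\circ\fl_j=\fl_j$ and $\sh^3=\sh^2$. So $O$ is closed under all five operations.

Take fresh $7$-tuples of variables $\pi_1,\dots,\pi_r$ and fresh tuples $\bar y_1,\dots,\bar y_r$. The selector consists of the conjunctions $\nu_i(\pi_i,\bar y_i)$ for $i\in[r]$, together with all atoms
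\[
S(\rho,\rho_1,\dots,\rho_r)\qquad\text{with $\rho\in O$ and $\rho_i\in O\cup\{\pi_i\}$ for all $i$,}
\]
\emph{except} for the four atoms $S(\fl_j(\pi),\pi_1,\dots,\pi_r)$. Let $q$ be the number of its variables outside $\pi$; this is a constant. For a key $\bp$, let $F(\bp)\leq N^q$ be the number of solutions of the selector with $\pi=\bp$.

\begin{lem}\label{lem:selector}
Suppose that $F(\bp)>0$, and let $0\leq j\leq3$. Then $F(\sh(\fl_j(\bp)))>0$. If $\bp$ is bad, then also $F(\fl_j(\bp))>0$.
\end{lem}
\begin{proof}
Fix a solution of the selector with $\pi=\bp$.

The substitution $\pi\mapsto\sh(\fl_j(\pi))$ turns each $S$-atom of the selector into an atom of the displayed form whose first variable is $u$. This is not one of the four exceptions, whose first variable is $b$. So changing the value of $\pi$ to $\sh(\fl_j(\bp))$ gives another solution.

If $\bp$ is bad, then by~\eqref{eq:bad} some $\nu_i(\bp,\bar d)$ holds. The simultaneous substitution $\pi\mapsto\fl_j(\pi)$, $\pi_i\mapsto\pi$ turns each $S$-atom of the selector into an atom of the displayed form with $\rho_i\in O$. Again this is not an exception. So assigning $\fl_j(\bp)$ to $\pi$, $\bp$ to $\pi_i$ and $\bar d$ to $\bar y_i$ gives another solution.
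\end{proof}

\paragraph{The clique gadget}
An \emph{$(h,h')$-link} from $\bz$ to $\bz'$ is the conjunction $E(h,\bz,\by)\wedge E(h',\bz',\by)$, where $\by$ is a fresh pair of variables. Let $K=\binom k2+k$ and $M=(k+1)K$. The gadget has pairs of variables $\bz_0,\dots,\bz_k$ and the following links:
\begin{itemize}
\item $M$ separate $(h_0,h_0)$-links from $\bz_0$ to $\bz_i$, for each $i\in[k]$;
\item an $(h_1,h_3)$-link from $\bz_i$ to $\bz_j$, for all $1\leq i<j\leq k$;
\item an $(h_2,h_3)$-link from $\bz_i$ to $\bz_{i+1}$, for each $i\in[k]$, where $\bz_{k+1}=\bz_1$.
\end{itemize}
We call the $K$ links of the last two kinds \emph{inner} links. Let $\gamma(\bp)$ be the number of solutions of the gadget with $\pi=\bp$. It depends only on $h_0,\dots,h_3$.

\begin{obs}\label{obs:gadget}
A flat key has $\gamma(\bp)>0$ if and only if some set $E_{h_0}(\bz)$ is non-empty. Consequently, for every key, $\gamma(\bp)>0$ implies $\gamma(\fl_0(\bp))>0$. For a valid key, $\gamma(\bp)$ is $|Z|$ times the number of $k$-patterns formed by distinct members of $Z$.
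\end{obs}
\begin{proof}
Any solution has a non-empty set $E_{h_0}(\bz_0)$. Conversely, for a flat key, one fact $E(h_0,\bz,\by)$ satisfies all links at once. The last claim follows from (V6): the links from $\bz_0$ force $\bz_0,\dots,\bz_k\in Z$, the inner links express the pattern conditions, and each link determines its pair $\by$.
\end{proof}

\paragraph{The weight}
Let $s$ be the total number of variables in the first two parts, and let $\lambda=4s+1$. Note that $\lambda\geq2k$. The third part consists of $2400\lambda$ copies of~\eqref{eq:table}, $4793\lambda$ atoms $X(c,x)$ and $20\lambda$ atoms $V(c,v)$. Each copy and each of these atoms has its own fresh variables, apart from $b$ and $c$. The number of solutions with $\pi=\bp$ is
\[
\wt(\bp)=\wt(b,c)=\bigl(A(b)B(c)\bigr)^{\lambda}.
\]

\begin{defn}[$\phi_k$, $\psi_k$]
Each of $\phi_k$ and $\psi_k$ is the conjunction of the three parts, built from the appropriate version of (V7). In $\psi_k$ all variables are free. In $\phi_k$ the free variables are $b$, $c$ and the fresh variables of the weight part.
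\end{defn}

The construction is effective. For fixed $\calG$, the queries have length at least $k$ and can be written down in time polynomial in $k$. Thus $\Phi$ and $\Psi$ are polynomial-time decidable, and $k$ can be recovered from the query.

Call a key \emph{active} if $F(\bp)>0$ and $\gamma(\bp)>0$. Call a pair $(b,c)$ active if it extends to an active key. Then
\begin{equation}\label{eq:counts}
|\Ans(\phi_k,\calD)|=\sum_{(b,c)\text{ active}}\wt(b,c),\qquad
|\Ans(\psi_k,\calD)|=\sum_{\bp}F(\bp)\,\wt(\bp)\,\gamma(\bp).
\end{equation}
In polynomial time we can list all $N^7$ keys, compute $F(\bp)$ and $\wt(\bp)$, and determine which keys are flat, valid or dense. Only $\gamma$ is difficult to compute.

\section{Equivalence with Restricted Clique Problems}\label{sec:equivalence}

The three lemmas of this section together prove Theorem~\ref{thm:transfer}.

\subsection{From Cliques to Approximate Counting}

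\begin{lem}\label{lem:hard}
Given $G\in\calG$ with $k$ colours, one can compute in polynomial time a database $\calD$ and an integer $\Lambda>0$ such that $\phi_k$ has at least $\Lambda$ answers in $\calD$ if $G$ has a $k$-clique, and at most $\Lambda/5$ answers otherwise. The same holds for $\psi_k$.
\end{lem}
\begin{proof}
Let $p$ be the least prime that is at least $\max\{5,q,|V(G)|\}$, and let $m=p+1$. We first obtain an expansion $\calB$ of $\calB(G,m)$ that satisfies $\theta$. This takes polynomial time: the relations in the proof of Fagin's theorem record the run of the deterministic machine, and those added in Lemma~\ref{lem:fagin} are determined by their axioms.

\paragraph{The table}
Regard $\FF_{p^2}$ as a plane over $\FF_p$, and let $\det$ be the determinant with respect to some basis. Let $\omega$ generate $\FF_{p^2}^{*}$. Take six distinct elements $b,u,h_0,\dots,h_3$, and let $\bp^*=(b,u,u,h_0,h_1,h_2,h_3)$. Add disjoint sets of new elements $X_b=\FF_{p^2}\times\FF_p$ and $V_b=\FF_p$. For $a=(a_1,a_2)$ and $x=(x_1,x_2)$ in $X_b$ and for $v\in V_b$, put
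\[
T(a,x,v)\iff v=x_2-\det(\omega a_1,x_1).
\]
Let $P$ consist of the pairs $(x,x')\in X_b^2$ with $x_1\neq x'_1$. The \emph{index} of such a pair is the unique $i\in[m]$ with $x_1-x'_1\in\omega^i\,\FF_p^*$. Every index occurs. Let $\preceq$ compare indices, and let a relation of $\sigma$ hold on pairs from $P$ exactly if it holds in $\calB$ on their indices. Then $\calQ_b\cong\calB$, and (V2), (V3) and (V4) hold.

To check (V5), suppose that $(a,a')\to_b(x,x')$. Then
\[
x_2-x'_2=\det(\omega a_1,x_1-x'_1)=\det(\omega a'_1,x_1-x'_1).
\]
If $x_1=x'_1$ then $x=x'$, which is excluded. So $(x,x')\in P_b$. Moreover, $\det(\omega(a_1-a'_1),x_1-x'_1)=0$. If $(a,a')\in P_b$, this says that $x_1-x'_1\in\omega(a_1-a'_1)\FF_p^*$. So the index increases by one modulo $m$, as (V5) requires.

Choose $Z=P_b$ in the case of $\phi_k$, and let $Z$ contain exactly one pair of each index in the case of $\psi_k$. Add the facts prescribed by (V1) and (V6). Now $\bp^*$ is valid. By Observations~\ref{obs:pattern} and~\ref{obs:gadget}, $\gamma(\bp^*)>0$ if and only if $G$ has a $k$-clique.

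\paragraph{The selector}
For each $i\in[r]$, add a disjoint copy of the canonical database of $\nu_i(\pi_i,\bar y_i)$. Its elements are the variables modulo the equalities in $\nu_i$, and its facts are the positive relational atoms. Since $\nu_i$ is satisfiable, it holds under the canonical assignment. Combine these assignments with $\pi\mapsto\bp^*$, and let $S$ consist of the images of the $S$-atoms of the selector. This completes $\calD$. The key $\bp^*$ is still valid, $F(\bp^*)>0$, and $N\leq p^3+p+6+q\leq p^4$.

Consider any solution of the selector. It maps the atom $S(\pi,\pi_1,\dots,\pi_r)$ to the image of some $S$-atom $S(\rho,\rho_1,\dots,\rho_r)$. By~\eqref{eq:bad}, the value of each $\pi_i$ is a bad key. The images of the members of $O$ are valid or flat, so $\rho_i=\pi_i$ for all $i$. Because of the four exceptions, either $\rho=\pi$ or $\rho=\sh^\ell(\fl_j(\pi))$ with $\ell\geq1$. Therefore every key with $F(\bp)>0$ either equals $\bp^*$, or begins with $(u,b)$ or with $(u,u)$.

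\paragraph{The gap}
We have $A(b)=(p^6)^{2400}=p^{14400}$ and $B(b)=(p^3)^{4793}p^{20}=p^{14399}$. Let $\Lambda=\wt(\bp^*)=A(b)^\lambda$. If $G$ has a $k$-clique, then $\bp^*$ is active and~\eqref{eq:counts} gives at least $\Lambda$ answers. Otherwise every active key has weight at most $B(b)^\lambda$. The number of solutions is then at most $N^sB(b)^\lambda\leq p^{4s-\lambda}\Lambda=\Lambda/p\leq\Lambda/5$.
\end{proof}

To solve $\Clique(\calG)$, we reject graphs outside $\calG$. For the others, we make one oracle call with $\eps=1/2$ and compare the result with $\Lambda/2$. This gives one direction of both parts of Theorem~\ref{thm:transfer}.

\subsection{From Approximate Counting to Cliques}

\begin{lem}\label{lem:algphi}
A deterministic polynomial-time algorithm approximates $|\Ans(\phi_k,\calD)|$, using an oracle for $\Clique(\calG)$ on graphs with $k$ colours.
\end{lem}
\begin{proof}
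Call a valid key \emph{small} if $n=|X_b|$ satisfies $n<n_0$ or $n^\lambda<N^2/\eps$. Using Observation~\ref{obs:gadget}, we decide whether $\gamma(\bp)>0$ for the following keys.
\begin{itemize}
\item If $\bp$ is flat, we check whether some $E_{h_0}(\bz)$ is non-empty.
\item If $\bp$ is valid and small, recall that $|Z|\leq n^2$. If $k>n^2$ then $\gamma(\bp)=0$. Otherwise we try all tuples in $Z^k$. Their number is at most $n^{2k}$, which is bounded either by a constant or by $n^\lambda<N^2/\eps$.
\item If $\bp$ is valid and dense, we compute $G\in\calG$ by Lemma~\ref{lem:decode}. Since $Z=P_b$, every element of $\calQ_b$ is represented in $Z$. By Observation~\ref{obs:pattern}, $\gamma(\bp)>0$ if and only if $G$ has $k$ colours and a $k$-clique. The oracle decides this.
\end{itemize}
Mark $(b,c)$ if it extends to an active key of one of these three kinds, and output the total weight of the marked pairs. By~\eqref{eq:counts}, the output is at most $\Xi=|\Ans(\phi_k,\calD)|$.

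Let $\bp$ be an active key whose pair $(b,c)$ is not marked. It is not flat. If it were bad, then $\fl_0(\bp)$ would be active by Lemma~\ref{lem:selector} and Observation~\ref{obs:gadget}, and $(b,c)$ would be marked. So $\bp$ is valid, and neither small nor dense. The same two results show that $\sh(\fl_0(\bp))$ is active, so $\wt(u,b)\leq\Xi$. By Observation~\ref{obs:sparse},
\[
\wt(b,c)=A(b)^\lambda\leq n^{-\lambda}B(b)^\lambda=n^{-\lambda}\wt(u,b)\leq\eps\,\Xi/N^2.
\]
There are at most $N^2$ unmarked pairs, so the output is at least $(1-\eps)\Xi$.
\end{proof}

\subsection{Quantifier-Free Queries}

For $\psi_k$ we need the value of $\gamma(\bp)$, even for flat keys. The links from $\bz_0$ were included so that sampling gives a small enough additive error. Write $\gamma^*(\bp)=\max_j\gamma(\fl_j(\bp))$.

\begin{lem}\label{lem:sample}
Given any key $\bp$ and $\eta,\delta\in(0,1)$, a randomised algorithm estimates $\gamma(\bp)$ with additive error at most $\eta\,\gamma^*(\bp)$, with probability at least $1-\delta$, in time polynomial in $k$, $\|\calD\|$, $1/\eta$ and $\log(1/\delta)$.
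\end{lem}
\begin{proof}
Let $Q=N^2$ be the number of pairs. Set
\[
D_j=\max_{\bz}|E_{h_j}(\bz)|,\qquad D=\max_jD_j,\qquad \beta(\bz,\bz')=|E_{h_0}(\bz)\cap E_{h_0}(\bz')|.
\]
If $D_0=0$ then $\gamma(\bp)=0$, so assume that $D_0\geq1$. Let $W(\bz_0)=\sum_{\bz}\beta(\bz_0,\bz)^M$, and let $W$ be the maximum of these sums. Then $D_0^M\leq W\leq QD_0^M$. Put
\[
U=D^K\sum_{\bz_0}W(\bz_0)^k\leq QW^kD^K.
\]

\paragraph{The estimator}
Choose $\bz_0$ with probability proportional to $W(\bz_0)^k$. Then choose $\bz_1,\dots,\bz_k$ independently, giving $\bz$ probability $\beta(\bz_0,\bz)^M/W(\bz_0)$. Let $Y\in[0,1]$ be the number of ways to complete the inner links, divided by $D^K$. Then $\gamma(\bp)=U\cdot\EE Y$. We claim that
\begin{equation}\label{eq:U}
U\leq Q^2\gamma^*(\bp).
\end{equation}
Given this claim, Hoeffding's inequality shows that $O(Q^4\eta^{-2}\log(2/\delta))$ samples suffice. Simulating the distributions with fair coins adds a negligible failure probability.

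\paragraph{Proof of the claim}
Suppose first that $D\geq D_0Q^{1/M}$, and choose $j$ with $D_j=D$. Mapping all $\bz_i$ to a pair that attains $D_j$ gives
\[
\gamma(\fl_j(\bp))\geq D^{kM+K}\geq(QD_0^M)^kD^K\geq U/Q.
\]

Now suppose that $D<D_0Q^{1/M}$. Fix $\bz_0$ with $W(\bz_0)=W$, and choose $\bz_1,\dots,\bz_k$ as above. By the power mean inequality,
\[
\EE\,\beta(\bz_0,\bz_1)=\frac1W\sum_{\bz}\beta(\bz_0,\bz)^{M+1}\geq(W/Q)^{1/M}\geq D_0Q^{-1/M}.
\]
Let $C=|\bigcap_{i=0}^kE_{h_0}(\bz_i)|$. By convexity and $|E_{h_0}(\bz_0)|\leq D_0$,
\[
\EE C=\sum_{\by\in E_{h_0}(\bz_0)}\Pr\bigl(\by\in E_{h_0}(\bz_1)\bigr)^k\geq\frac{(\EE\,\beta(\bz_0,\bz_1))^k}{D_0^{k-1}}\geq D_0Q^{-k/M}\geq DQ^{-(k+1)/M}.
\]
Under the key $\fl_0(\bp)$, each inner link has at least $C$ completions. Using Jensen's inequality and $M=(k+1)K$, we obtain
\[
\gamma(\fl_0(\bp))\geq W^k\,\EE(C^K)\geq W^k(\EE C)^K\geq W^kD^K/Q\geq U/Q^2.
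\]
This proves~\eqref{eq:U}.
\end{proof}

\begin{lem}\label{lem:algpsi}
If $\calG$ is closed under deleting edges, then a randomised fpt algorithm approximates $|\Ans(\psi_k,\calD)|$, using an oracle for $\Clique(\calG)$ on graphs with $k$ colours.
\end{lem}
\begin{proof}
Let $\Xi=|\Ans(\psi_k,\calD)|$. We estimate each term $F(\bp)\wt(\bp)\gamma(\bp)$ of~\eqref{eq:counts} that has $F(\bp)>0$, with failure probability at most $1/(3N^7)$.

If $\bp$ is valid and $|X_b|<n_0$, then we compute $\gamma(\bp)$ exactly by brute force, as in Lemma~\ref{lem:algphi}.

If $\bp$ is valid and dense, then we compute $G\in\calG$ by Lemma~\ref{lem:decode}. Unless $G$ has $k$ colours, $\gamma(\bp)=0$. If it has $k$ colours, obtain $G'$ from $G$ by deleting all edges at vertices that are not represented in $Z$. By (V7) and Observations~\ref{obs:pattern} and~\ref{obs:gadget}, $\gamma(\bp)$ is $|Z|$ times the number of $k$-cliques of $G'$. We approximate this number within a factor $1\pm\eps/2$ by Theorem~\ref{thm:dlm}. To answer a call $(V_1,\dots,V_k)$, we keep only those edges of $G'$ that join two different sets $V_i$, and ask whether a $k$-clique remains. The resulting graph lies in $\calG$, so the oracle answers this question.

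For every other key, we claim that
\begin{equation}\label{eq:dominate}
\Xi\geq\wt(\bp)\,\gamma^*(\bp).
\end{equation}
Choose $j$ with $\gamma(\fl_j(\bp))=\gamma^*(\bp)$. If $\bp$ is flat, then $\fl_j(\bp)=\bp$. If it is bad, then Lemma~\ref{lem:selector} applies. In both cases $F(\fl_j(\bp))\geq1$, and the term of $\fl_j(\bp)$ proves~\eqref{eq:dominate}. Otherwise $\bp$ is valid and not dense, and $|X_b|\geq n_0$. Let $\bp'=\sh(\fl_j(\bp))$. Then $F(\bp')\geq1$ by Lemma~\ref{lem:selector}, and $\wt(\bp')=B(b)^\lambda\geq\wt(\bp)$ by Observation~\ref{obs:sparse}. So the term of $\bp'$ proves~\eqref{eq:dominate}.

For these keys, we apply Lemma~\ref{lem:sample} with $\eta=\eps/(2N^{q+7})$. Since $F(\bp)\leq N^q$, inequality~\eqref{eq:dominate} bounds the error in each term by $\eps\,\Xi/(2N^7)$. Adding all the estimates gives an error of at most $\eps\,\Xi$ with probability at least $2/3$.
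\end{proof}

\section{Beyond Dichotomies}

We now deduce the three main theorems from Theorem~\ref{thm:transfer}.

\subsection{Universality}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $L\in\Wone$, with instances $x\in\{1,2\}^*$ and parameter $\kappa(x)$. An fpt many-one reduction maps $x$ to a coloured graph $G_x$ that is a yes-instance of $\Clique$ if and only if $x\in L$. By adding vertices that have new colours and are adjacent to all other vertices, we ensure that $G_x$ has at least $\kappa(x)$ colours. Let $t(x)\geq1$ be the number of steps used to compute $G_x$.

Obtain $G'_x$ by inserting $|x|+t(x)$ isolated vertices at the start of the vertex list. The colours of the first $|x|$ of them spell $x$, and the others have colour $3$. Let $\calG$ be the set of all graphs $G'_x$. It is polynomial-time decidable: given an $n$-vertex graph, read off $x$, run the reduction for at most $n$ steps, and compare.

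The map $x\mapsto G'_x$ is an fpt reduction from $L$ to $\Clique(\calG)$. Conversely, given a graph in $\calG$ with $k$ colours, we recover $x$, which has $\kappa(x)\leq k$, and ask whether $x\in L$. So the two problems are equivalent, and Theorem~\ref{thm:transfer}(a) applies.

For $L\in\mathrm{NP}$, start from a polynomial-time many-one reduction and ignore the parameter. All steps then take polynomial time.
\end{proof}

\subsection{An Intermediate Problem}

For a set $I$ of pairs $(n,k)$ with $k\leq n$, let $\calG_I$ consist of the coloured graphs with $n$ vertices and $k$ colours for some $(n,k)\in I$. This set is closed under deleting edges. The next lemma uses the delayed diagonalisation of~\cite{Ladner,DF}. We give a proof because we need this particular form of problem, as well as randomised reductions.

\begin{lem}\label{lem:ladner}
Assume \textup{(H)}. There is a set $I$, decidable in time polynomial in $n$, such that $L=\Clique(\calG_I)$ has no randomised fpt algorithm and $\Clique$ has no randomised fpt reduction to $L$.
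\end{lem}
\begin{proof}
Take a standard enumeration $(\mathbb{M}_i,f_i,d_i)$ of all triples consisting of a probabilistic oracle machine, a program for a partial function on $\mathbb{N}$, and a positive integer. Let each triple occur with an even and with an odd index.

On a coloured graph with $n$ vertices and $k$ colours, where $f_i(k)$ is defined, \emph{candidate} $i$ runs $\mathbb{M}_i$ for $f_i(k)n^{d_i}$ steps and rejects if it has not halted. An even candidate is meant to decide $L$, and all its oracle queries are answered ``no''. An odd candidate is meant to decide $\Clique$. Its queries are answered according to $L$ if they have at most $f_i(k)$ colours, and with ``no'' otherwise. A \emph{refutation} of $i$ is an input on which the candidate errs with probability greater than $1/3$. Given access to $I$, an exhaustive search finds a refutation whenever one exists.

We define $I$ by induction on $n$. Say that $i\leq n$ \emph{claims} $(n,k)$ if
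\begin{itemize}
\item the computations of $f_i(0),\dots,f_i(k)$ each halt within $n$ steps, and
\item the search for a refutation of $i$ does not succeed within $n$ steps.
\end{itemize}
The search writes its questions to $I$ in unary, so within $n$ steps it only asks about pairs $(n',k')$ with $n'<n$. Put $(n,k)$ into $I$ if some candidate claims it and the least such candidate is even. Tabulating $I$ up to $n$ takes polynomial time.

It suffices to show that every candidate $i$ with $f_i$ total has a refutation. Suppose that $i$ is the least counterexample. Each $j<i$ either has a refutation or has $f_j$ undefined somewhere. So there is a constant $k_0$ such that no $j<i$ claims a pair with $n\geq k\geq k_0$. Also, there is a computable function $t$ such that $i$ claims $(n,k)$ whenever $n\geq t(k)$.

Instances of $\Clique$ and of $L$ with $k<k_0$ or $n<t(k)$ can be solved by brute force in fpt time. For all other instances, $i$ is the least claimant. If $i$ is even, then $L$ agrees with $\Clique$ on these instances, and candidate $i$ solves them. If $i$ is odd, then they are all no-instances of $L$. In that case $L$ has an fpt algorithm, which can answer the oracle queries of candidate $i$. In both cases $\Clique$ has a randomised fpt algorithm, contradicting (H).
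\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodichotomy}]
Apply Theorem~\ref{thm:transfer}(b) to the set $\calG_I$ from Lemma~\ref{lem:ladner}. An FPTRAS for $\ECQ{\Psi}$ would give a randomised fpt algorithm for $L$. A randomised fpt reduction from $\Clique$ to approximating $\ECQ{\Psi}$ would give one from $\Clique$ to $L$. Neither exists.
\end{proof}

\subsection{Width Measures}

\begin{proof}[Proof of Theorem~\ref{thm:nowidth}]
For a Turing machine $\mathbb{M}$, let $I(\mathbb{M})$ consist of the pairs $(n,k)$ with $k\leq n$ such that $\mathbb{M}$ runs for more than $n$ steps on at least one of the inputs $0,\dots,k$. Let $\Psi_{\mathbb{M}}=\{\psi_{\mathbb{M},k}\mid k\geq3\}$ be the class that Theorem~\ref{thm:transfer} gives for $\calG_{I(\mathbb{M})}$. The query $\psi_{\mathbb{M},k}$ is computable from $\mathbb{M}$ and $k$.

If $\mathbb{M}$ halts on all inputs, then the size of a graph in $\calG_{I(\mathbb{M})}$ is bounded by a computable function of its number of colours. So $\Clique(\calG_{I(\mathbb{M})})$ has an fpt algorithm, and $\ECQ{\Psi_{\mathbb{M}}}$ has an FPTRAS. Otherwise, $\calG_{I(\mathbb{M})}$ contains all graphs with sufficiently many colours, and by (H) there is no FPTRAS.

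A function $w$ as in the theorem would therefore satisfy
\[
\mathbb{M}\text{ halts on all inputs}\iff\exists d\;\forall k\geq3\colon\ w(\psi_{\mathbb{M},k})\leq d.
\]
The right-hand side is a $\Sigma^0_2$ property of $\mathbb{M}$. The left-hand side is $\Pi^0_2$-complete, and hence is not $\Sigma^0_2$~\cite{Soare}.
\end{proof}

\section{Extensions}\label{sec:extensions}

Under a stronger hypothesis, Theorem~\ref{thm:nodichotomy} has an explicit witness, and it no longer matters whether the functions $f$ in the definitions are computable. Let $t_0=1$ and $t_{i+1}=2^{t_i}$.

\begin{obs}
Assume that for every $d$ there is a $k$ such that no randomised $O(n^d)$-time algorithm solves $\Clique$ on all $n$-vertex graphs with $k$ colours for infinitely many $n$. Let $\calG$ consist of the coloured graphs with $t_{2i}$ vertices for some $i$. Then the class $\Psi$ from Theorem~\ref{thm:transfer} satisfies the conclusion of Theorem~\ref{thm:nodichotomy}, even if arbitrary functions $f$ are allowed.
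\end{obs}
\begin{proof}
A randomised fpt algorithm for $\Clique(\calG)$ contradicts the assumption directly. Now consider a randomised fpt reduction from $\Clique$ to $\Clique(\calG)$. Fix $k$, and let $n=t_{2i+1}$ be large. The queries of the reduction have fewer than $2^n=t_{2i+2}$ vertices, so those in $\calG$ have at most $\log_2n$ vertices. They can be answered by trying all vertex subsets. The resulting algorithm has a polynomial running time whose degree is independent of $k$, which again contradicts the assumption.
\end{proof}

We next justify the remark after Theorem~\ref{thm:universal}.

\begin{obs}\label{obs:decision}
Whether $\phi_k$ or $\psi_k$ has an answer in $\calD$ can be decided in polynomial time.
\end{obs}
\begin{proof}
By~\eqref{eq:counts}, we must look for an active key $\bp$ of positive weight. If such a key is bad, then $\fl_0(\bp)$ is another one. If it is valid, then $A(b)>0$ implies $B(b)>0$, and $\sh(\fl_0(\bp))$ is another one. So it suffices to inspect the flat keys, using Observation~\ref{obs:gadget}.
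\end{proof}

Our construction uses both extensions of conjunctive queries. Disequalities make the pigeonhole argument meaningful. Negations ensure that every entry of the computation table has a truth value, however few facts the database lists. We do not know whether Theorems~\ref{thm:universal}--\ref{thm:nowidth} hold for queries without negations. In particular, they do not settle whether there is a dichotomy in the homomorphism setting of~\cite{BZ}.

\end{document}
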